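# Direct summands and roots of dual abelian groups need not be dual

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

The duality theory of abelian groups begins with a theorem of Specker [12] and Łoś (see [6, §94]). Write $B^*=\operatorname{Hom}(B,\mathbb Z)$, and call $B$ *reflexive* if the evaluation map $\sigma_B:B\to B^{**}$ is bijective.

*A free abelian group is reflexive if its rank is smaller than every measurable cardinal.*

A group isomorphic to some $B^*$ is a *dual group*. More generally, put $B^{*0}=B$ and $B^{*(j+1)}=(B^{*j})^*$, and call a group isomorphic to some $B^{*j}$ a *$j$-th dual*.

Dual groups can be far from reflexive. Eda and Ohta [4] obtained non-reflexive ones from groups of continuous integer-valued functions, and Ohta [10] constructed chains of non-reflexive duals which are infinite in both directions. Göbel and Shelah [7] used $\diamondsuit$ to find a dual group $D$ of infinite rank with $D\not\cong D\oplus\mathbb Z$. Large free duals of subgroups of $\mathbb Z^\omega$ are constructed by Bergman [2]. The general reference is Eklof and Mekler [5].

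One consequence of reflexivity holds for all dual groups, because $\sigma_B^*\circ\sigma_{B^*}$ is the identity of $B^*$.

**(1.1)** *If $A$ is a dual group, then $\sigma_A$ embeds $A$ as a direct summand of $A^{**}$.*

This property passes to summands. Hence it characterizes dual groups precisely if the following question has a positive answer.

*Is every direct summand of a dual group a dual group?*

For Banach spaces the answer is classical: $L_1[0,1]$ is complemented in its bidual and is not a dual space. For abelian groups the question is a natural companion to the problems on dual groups in [5]. We do not know where, if anywhere, it was first recorded, and we know of no earlier answer, even under additional axioms. The difficulty is that all possible preduals must be excluded, and they are not subject to any bound on their size.

We answer the question negatively in ZFC. In fact even $A\oplus A$ can be dual when $A$ is not.

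**Theorem 6.3:** *Let $r\ge2$ and $j\ge1$. There is a group $A$ such that, for all $n\ge1$, the group $A^n$ is a $j$-th dual if and only if $r$ divides $n$.*

The basic examples also separate all levels of the hierarchy of iterated duals. The next statement is part of Corollary 5.4.

*For each $k\ge2$ there are groups $G,A_0,\dots,A_{k-1}$ with $A_i^*\cong G$ and $G^*=A_0\oplus\dots\oplus A_{k-1}$ such that $\bigoplus_i A_i^{n_i}$ is a dual group if and only if $n_0=\dots=n_{k-1}$. Moreover, for no $j\ge0$ is $A_0^{*j}$ a $(j+1)$-th dual.*

The group $G$ consists of the continuous integer-valued functions on a space of step functions on $\omega_1$ (§2). This space is the union of $k$ dense subspaces, each carrying the same continuous functions, and they yield the summands $A_i$ (§3). A Step-Lemma shows that homomorphisms between different $A_i$ are negligible (§4). In §5 we derive invariants which take the same value for all $i$ on any dual group. In §6 we replace $\mathbb Z$ by an order in a matrix algebra, which produces the non-dual roots.

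Several ingredients are borrowed. The description of $C(X,\mathbb Z)^*$ by compact supports, and its use for constructing non-reflexive duals, come from Eda and Ohta [4]; we prove the case we need. Rigidity by means of stationary sets goes back to Shelah [11]. Prescribing endomorphisms modulo an ideal follows the pattern of Corner and Göbel [3]. Using congruence conditions to spoil uniqueness of decompositions is an idea of Jónsson [8].

Besides the theorem quoted at the beginning, we use the following standard facts.

- Every homomorphism $\prod_{n<\omega}H_n\to\mathbb Z$ vanishes on $\prod_{n\ge N}H_n$ for some $N$. This is the slenderness of $\mathbb Z$; see [6, §94].
- The bounded integer-valued functions on any set form a free group (Nöbeling [9]).
- The countable limit ordinals can be split into $\aleph_1$ disjoint stationary sets (Ulam).

## §2 A space of step functions

Fix $k\ge2$. We call the elements of $k=\{0,\dots,k-1\}$ *colours* and give $\Omega=k^{\omega_1}$ the product topology.

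An element $w\in\Omega$ is a *step function* if there are ordinals $0=\delta_0<\dots<\delta_n<\delta_{n+1}=\omega_1$ such that $w$ is constant on each interval $[\delta_l,\delta_{l+1})$, with different values on consecutive intervals. Put $\ell(w)=\delta_n$, and let $c(w)$ be the value of $w$ on the last interval.

For $\ell(w)<\delta<\omega_1$ and $i\ne c(w)$, let $w[\delta,i]$ agree with $w$ below $\delta$ and be equal to $i$ from $\delta$ on. We call it a *child* of $w$. Every non-constant step function is a child of exactly one step function.

There are $\aleph_1$ pairs $(w,i)$ with $w$ a step function and $i\neq c(w)$. Assign to them pairwise disjoint stationary sets $E(w,i)$ of countable limit ordinals. Let $X\subseteq\Omega$ be the smallest set which contains the constant functions and, with each $w$, contains all children $w[\delta,i]$ for which $\delta$ is a successor or $\delta\in E(w,i)$. Thus:

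**(2.1)** *If $w\in X$, $i\ne c(w)$ and $\delta>\ell(w)$ is a limit ordinal, then $w[\delta,i]\in X$ if and only if $\delta\in E(w,i)$.*

Put $X_i=\{w\in X:c(w)=i\}$. The group $\mathbb Z$ is always discrete.

**Lemma 2.2:**

(a) *$X$ is Lindelöf.*

(b) *Each $X_i$ is dense in $\Omega$. For $z\in X$ and $\gamma<\omega_1$ there is $x\in X_i$ with $x|\gamma=z|\gamma$.*

(c) *Every continuous $f:X_i\to\mathbb Z$ has a unique continuous extension to $X$. Every continuous function $X\to\mathbb Z$ depends only on the coordinates below some $\gamma<\omega_1$.*

**Proof.** (a) Given an open cover, choose for each $w\in X$ a member $U_w$ and an ordinal $\gamma(w)<\omega_1$ such that $U_w$ contains all $z\in X$ with $z|\gamma(w)=w|\gamma(w)$. Let $Y$ be the smallest set which contains the constants and, with each $w$, contains its children $w[\delta,i]\in X$ with $\delta<\gamma(w)$. Then $Y$ is countable.

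Any $z\in X$ is reached from a constant by a finite chain of children in $X$. Let $w$ be the last member of this chain in $Y$. Either $z=w$, or the next member is $w[\delta,i]$ with $\delta\ge\gamma(w)$. In both cases $z\in U_w$.

(b) Any values prescribed on a finite set $0=\alpha_0<\dots<\alpha_n$ can be attained by changing the value only at ordinals $\alpha_l+1$ with $l<n$. A last change at a large successor ordinal, if necessary, produces the colour $i$. The same last change proves the second assertion.

(c) This is the usual factorization argument, cf. [1]. For $n\in\mathbb Z$ choose an open $U_n\subseteq\Omega$ with $U_n\cap X_i=f^{-1}(n)$. Since $\Omega$ has the countable chain condition, $U_n$ has a dense subset $V_n$ which is a countable union of basic open sets. Let $\gamma<\omega_1$ exceed all coordinates used by these basic sets.

For $M\subseteq\mathbb Z$ let $F_M$ be the closure of $\bigcup_{n\in M}V_n$ in $\Omega$. Membership in $F_M$ depends only on the coordinates below $\gamma$. By density of $X_i$, the set $F_M$ is also the closure of $f^{-1}(M)$. Hence $F_M\cap X_i=f^{-1}(M)$.

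By (b) we can therefore define $\tilde f(z)=f(x)$, where $x\in X_i$ and $x|\gamma=z|\gamma$. Each set $\tilde f^{-1}(M)=F_M\cap X$ is closed in $X$, so $\tilde f$ is continuous. The extension is unique by density, and this also gives the last assertion. ∎

A *partition* will mean a countable partition of $X$ into clopen sets. Since $X$ is Lindelöf and zero-dimensional, we have:

**(2.3)** *Every open cover of $X$ is refined by a partition. Hence a closed subset of $X$ is compact if and only if it meets only finitely many members of each partition.*

The next lemma turns approximation along $\omega_1$ into convergence of sequences.

**Lemma 2.4:** *Let $v\in X$ and $S_\theta\subseteq X_j$ for $\theta<\omega_1$. Suppose that each neighbourhood of $v$ meets $S_\theta$ for all sufficiently large $\theta$. Then there is a closed unbounded set $C$ of limit ordinals above $\ell(v)$ with the following property. For each $\delta\in C$ there are $\theta_n<\delta$ converging to $\delta$ and $v_n\in S_{\theta_n}$ such that, in $\Omega$,*
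$$\lim_n v_n=\begin{cases}v&\text{if }c(v)=j,\\ v[\delta,j]&\text{if }c(v)\ne j.\end{cases}$$

**Proof.** For each finite $a\subseteq\omega_1$ and $\beta<\omega_1$, choose $\theta(a,\beta)>\beta$ and a point $v(a,\beta)\in S_{\theta(a,\beta)}$ which agrees with $v$ on $a$. Let $C$ consist of the limit ordinals $\delta>\ell(v)$ such that $\theta(a,\beta)<\delta$ and $\ell(v(a,\beta))<\delta$ whenever $a\subseteq\delta$ and $\beta<\delta$. This set is closed and unbounded.

For $\delta\in C$, take increasing finite sets $a_n$ with union $\delta$ and ordinals $\beta_n$ increasing to $\delta$. Put $\theta_n=\theta(a_n,\beta_n)$ and $v_n=v(a_n,\beta_n)$. The $v_n$ converge to $v$ at each coordinate below $\delta$, and they all equal $j$ from $\delta$ on. ∎

**Corollary 2.5:**

(a) *A function $f:X_j\to\mathbb Z$ which is continuous on all compact subsets of $X_j$ is continuous.*

(b) *If $K\subseteq X$ is compact, then the sets $K\cap X_j$ are clopen in $K$.*

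**Proof.** (a) Suppose $f$ is discontinuous at $v$. Apply (2.4) with every $S_\theta$ equal to $\{x\in X_j:f(x)\ne f(v)\}$. We obtain a sequence in this set converging to $v$. Together with $v$ it is a compact set on which $f$ is discontinuous.

(b) It suffices to show that these finitely many sets are closed. Suppose $v\in K\setminus X_j$ lies in the closure of $K\cap X_j$, and apply (2.4) with $S_\theta=K\cap X_j$. The complement of $E(v,j)$ is stationary, so we can take $\delta\in C\setminus E(v,j)$. As $K$ is closed in $\Omega$, it contains $v[\delta,j]$. This contradicts (2.1). ∎

## §3 The group $G$ and its dual

Let $G=C(X,\mathbb Z)$. It is a ring, and $G^*$ is a $G$-module by $(g\mu)(f)=\mu(gf)$. We write $\chi_U$ for a characteristic function and $\varepsilon_z\in G^*$ for evaluation at $z\in X$.

For $\mu\in G^*$, call a clopen set $U$ *$\mu$-null* if $\chi_U\mu=0$. The *support* $\operatorname{supp}\mu$ is the closed set of points with no $\mu$-null clopen neighbourhood.

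**Lemma 3.1:** *The support of $\mu\in G^*$ is compact, and $\mu(f)=0$ whenever $f$ vanishes on it. In particular a clopen set is $\mu$-null if and only if it misses $\operatorname{supp}\mu$.*

**Proof.** For any partition $(U_n)$ we have $G=\prod_n\chi_{U_n}G$. By slenderness almost all $U_n$ are $\mu$-null, and $\mu(f)=\sum_n\mu(\chi_{U_n}f)$ for all $f$. So the support is compact by (2.3).

If $f$ vanishes on the support, then every point has a clopen neighbourhood which is $\mu$-null or on which $f$ vanishes. A partition refining this cover shows that $\mu(f)=0$. ∎

For compact $K\subseteq X$ let $M(K)=\{\mu:\operatorname{supp}\mu\subseteq K\}$. The restriction map $G\to C(K,\mathbb Z)$ is onto, so $M(K)=C(K,\mathbb Z)^*$ by (3.1). The group $C(K,\mathbb Z)$ has cardinality at most $\aleph_1$ and is free by Nöbeling's theorem. Hence it is reflexive, which means:

**(3.2)** *If $\varphi\in M(K)^*$, then $z\mapsto\varphi(\varepsilon_z)$ is continuous on $K$. If $f\in G$ extends this function, then $\varphi(\mu)=\mu(f)$ for all $\mu\in M(K)$. Consequently a homomorphism $M(K)\to G^*$ which kills all $\varepsilon_z$ $(z\in K)$ is zero.*

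Now define
$$A_i=\{\mu\in G^*:\operatorname{supp}\mu\subseteq X_i\}.$$
This is a $G$-submodule of $G^*$, and it is the union of the $M(K)$ for compact $K\subseteq X_i$.

**Proposition 3.3:** *We have $G^*=A_0\oplus\dots\oplus A_{k-1}$, and evaluation $G\to A_i^*$ is bijective for each $i$.*

**Proof.** By (2.5)(b), $M(K)=\bigoplus_iM(K\cap X_i)$ for every compact $K$. This gives the decomposition. The map $G\to A_i^*$ is injective because $X_i$ is dense.

Let $\varphi\in A_i^*$, and put $f(x)=\varphi(\varepsilon_x)$ for $x\in X_i$. By (3.2) and (2.5)(a), $f$ is continuous. By (2.2)(c) it extends to an element of $G$, and by (3.2) this element represents $\varphi$. ∎

We write $\pi_i:G^*\to A_i$ for the projections. Note that $\operatorname{supp}\pi_i\mu=X_i\cap\operatorname{supp}\mu$.

**Lemma 3.4:** *Let $\mu,\mu_n\in G^*$. Suppose that for each $f\in G$ we have $\mu_n(f)=\mu(f)$ for almost all $n$. Then one compact subset of $X$ contains the supports of all $\mu_n$.*

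**Proof.** We may assume $\mu=0$. If the assertion fails, then by (2.3) there is a partition infinitely many members of which meet $\bigcup_n\operatorname{supp}\mu_n$.

We choose recursively indices $n_l$, members $U_l$ of this partition and functions $f_l\in\chi_{U_l}G$. At step $l$, take $N$ larger than all earlier indices and such that $\mu_n$ kills all earlier functions for $n\ge N$. The supports of the $\mu_n$ with $n<N$ meet only finitely many members of the partition. So some member $U_l$ misses them and meets the support of some $\mu_{n_l}$, where necessarily $n_l\ge N$. Choose $f_l\in\chi_{U_l}G$ with $\mu_{n_l}(f_l)\ne0$.

The $U_l$ are distinct, so $f=\sum_lf_l$ belongs to $G$. The functional $\mu_{n_l}$ kills the terms before $f_l$, and the terms after $f_l$ vanish on its support. Thus $\mu_{n_l}(f)\ne0$ for all $l$, a contradiction. ∎

## §4 A Step-Lemma and the endomorphisms of $G$

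For $T\in\operatorname{End}G$ we have the adjoint $T^*\mu=\mu\circ T$. By (3.3), every homomorphism $A_i\to G^*$ equals $T^*|A_i$ for exactly one $T\in\operatorname{End}G$.

**The Step-Lemma 4.1:** *Suppose $T^*A_i\subseteq A_j$. If $w\in X\setminus X_i$ and $v\in\operatorname{supp}(T^*\varepsilon_w)\setminus X_j$, then $v=w$ and $j=i$.*

**Proof.** For $\theta\ge\ell(w)$ put
$$x_\theta=w[\theta+1,i]\in X_i,\qquad \mu_\theta=T^*\varepsilon_{x_\theta}\in A_j,\qquad S_\theta=\operatorname{supp}\mu_\theta\subseteq X_j.$$
Let $S_\theta=\emptyset$ for smaller $\theta$.

If $U$ is a clopen neighbourhood of $v$, there is $f\in\chi_UG$ with $(Tf)(w)\ne0$. By (2.2)(c), for all large $\theta$ we have
$$\mu_\theta(f)=(Tf)(x_\theta)=(Tf)(w)\neq0.$$
So $U$ meets $S_\theta$ for all large $\theta$, and (2.4) applies.

Choose $\delta\in C\cap E(w,i)$ with $\delta>\ell(w)$, and take $\theta_n$ and $v_n$ from (2.4). The points $x_{\theta_n}$ converge to $x=w[\delta,i]$, which lies in $X$ by (2.1). For each $f\in G$, continuity of $Tf$ at $x$ gives $\mu_{\theta_n}(f)=(T^*\varepsilon_x)(f)$ for almost all $n$.

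By (3.4), all $v_n$ lie in one compact subset of $X$. Their limit $v[\delta,j]$ therefore belongs to $X$, and $\delta\in E(v,j)$ by (2.1). Thus $E(v,j)$ meets $E(w,i)$, so $(v,j)=(w,i)$. ∎

We regard $G$ as a subring of $\operatorname{End}G$, acting by multiplication, and put
$$N_j=\{T\in\operatorname{End}G:T^*(G^*)\subseteq A_j\}.$$

**Proposition 4.2:** *Suppose $T^*A_i\subseteq A_j$. If $i\ne j$, then $T\in N_j$. If $i=j$, then $T\in G+N_j$.*

**Proof.** Let $i\ne j$. Then $T^*\varepsilon_w\in A_j$ for every $w\in X$: this is the hypothesis for $w\in X_i$, and it follows from (4.1) otherwise. By (3.2), $\pi_lT^*=0$ for all $l\ne j$. Hence $T\in N_j$.

Now let $i=j$, and choose a colour $l\ne i$. For $w\in X_l$, the support of $T^*\varepsilon_w$ is contained in $X_i\cup\{w\}$ by (4.1). So
$$T^*\varepsilon_w\in m(w)\varepsilon_w+A_i$$
for an integer $m(w)$. By (3.3), the functional $\mu\mapsto(\pi_lT^*\mu)(1)$ on $A_l$ is represented by some $g\in G$. Evaluating at $\varepsilon_w$ gives $g(w)=m(w)$.

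Thus $(T-g)^*\varepsilon_w\in A_i$ for all $w\in X_l$. By (3.2), $(T-g)^*A_l\subseteq A_i$. The first case now gives $T-g\in N_i$. ∎

**Theorem 4.3:** *We have $\operatorname{End}G=G\oplus N_0\oplus\dots\oplus N_{k-1}$, and $N=\bigoplus_jN_j$ is a two-sided ideal.*

**Proof.** Given $T$, define $T_j$ by $T_j^*|A_0=\pi_jT^*|A_0$. Then $T=\sum_jT_j$, so $T\in G+\sum_jN_j$ by (4.2).

Suppose $g+\sum_jT_j=0$ with $g\in G$ and $T_j\in N_j$. Fix $j$ and choose $l\ne j$. For $w\in X_l$, apply the adjoint of this equation to $\varepsilon_w$ and take the component in $A_j$. This gives $T_j^*\varepsilon_w=0$. Since $X_l$ is dense, $T_j=0$. Hence the sum is direct.

Each $N_j$ is a left ideal, because $(T'T)^*=T^*T'^*$. Also $N_jG\subseteq N_j$, because $A_j$ is a $G$-submodule. Together with the decomposition, this shows that $N$ is an ideal. ∎

Let $z_0\in X$ be the constant function $0$. By (4.3) we obtain a ring homomorphism
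$$\tau_G:\operatorname{End}G\to\mathbb Z,\qquad\tau_G(g+T)=g(z_0)\quad(g\in G,\ T\in N).$$

## §5 A criterion for being a dual group

We now isolate the properties which have been established for $G$. Stars, $\operatorname{Hom}$ and $\operatorname{End}$ without a subscript always refer to abelian groups.

**Definition 5.1:** *A rigid $k$-system over a ring $R$ consists of a left $R$-module $H$, a decomposition $H^*=A_0\oplus\dots\oplus A_{k-1}$ into right $R$-submodules, and a ring homomorphism $\tau:\operatorname{End}H\to R$, subject to the following conditions.*

(i) *Evaluation $H\to A_i^*$ is bijective for each $i$.*

(ii) *$\tau$ maps multiplication by $a\in R$ to $a$.*

(iii) *$\tau(T)=0$ whenever $T^*A_i\subseteq A_j$ for some $i\ne j$.*

By (3.3) and (4.2), $G$ and $\tau_G$ give a rigid $k$-system over $\mathbb Z$.

Fix any rigid $k$-system, and put $I=\ker\tau$. For every group $A$, the group $\operatorname{Hom}(A_i,A)$ is a left $R$-module by $(av)(\mu)=v(\mu a)$. By (i), for every group $B$ we have an isomorphism of $R$-modules
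$$\operatorname{Hom}(B,H)\to\operatorname{Hom}(A_i,B^*),\qquad b\mapsto b^*|A_i.\tag{$*$}$$
Indeed, both sides describe the bilinear forms on $B\times A_i$.

Taking $B=H$, we see that for fixed $i$ each $T\in\operatorname{End}H$ is uniquely a sum $\sum_jT_j$ with $T_j^*A_i\subseteq A_j$. If $T\in I$, then all $T_j$ belong to $I$ by (iii).

Call an element of $\operatorname{Hom}(A_i,A)$ *negligible* if it is a finite sum of maps
$$v\circ(T^*|A_i),\qquad\text{where }j<k,\ \ v\in\operatorname{Hom}(A_j,A),\ \ T\in I,\ \ T^*A_i\subseteq A_j.$$
These elements form an $R$-submodule. Define
$$F_i(A)=\operatorname{Hom}(A_i,A)/\{\text{negligible maps}\},\qquad
\Phi(B)=\operatorname{Hom}(B,H)/I\operatorname{Hom}(B,H).$$
These are additive functors from all abelian groups to left $R$-modules. The $F_i$ are covariant and $\Phi$ is contravariant.

**Proposition 5.2:**

(a) *$F_i(B^*)\cong\Phi(B)$ for every group $B$ and every $i$.*

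(b) *$F_i(A_j)=0$ for $i\neq j$. The modules $F_i(A_i)$ and $\Phi(H)$ are free of rank one, generated by the classes of the identity maps.*

(c) *If $A$ is a summand of some $(H^*)^n$, then $\Phi(A^*)\cong\bigoplus_iF_i(A)$.*

(d) *If $B^{*2m}$ is isomorphic to a summand of some $H^n$, then $\Phi(B^{*2m})\cong\Phi(B)^{k^m}$.*

**Proof.** (a) The group $I\operatorname{Hom}(B,H)$ is generated by the maps $Tb$ with $T\in I$ and $T^*A_i\subseteq A_j$ for some $j$. Under $(*)$ such a map becomes
$$(Tb)^*|A_i=(b^*|A_j)\circ(T^*|A_i).$$
By $(*)$ for the colour $j$, the first factor ranges over all of $\operatorname{Hom}(A_j,B^*)$. So $(*)$ carries $I\operatorname{Hom}(B,H)$ onto the negligible maps.

(b) Every map $A_i\to A_j$ has the form $T^*|A_i$. It is negligible if $T\in I$, and for $i\ne j$ this always holds.

For $i=j$, the map $T^*|A_i\mapsto\tau(T)$ is an $R$-linear surjection onto $R$ whose kernel consists of negligible maps. Conversely it kills every negligible map, since these are sums of maps $(TT')^*|A_i$ with $T\in I$. Finally, $\Phi(H)=\operatorname{End}H/I\cong R$.

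(c) Identify each $A_i^*$ with $H$. Taking adjoints gives $R$-linear maps $\operatorname{Hom}(A_i,A)\to\operatorname{Hom}(A^*,H)$, which send $v\circ(T^*|A_i)$ to $T\circ v^*$. They induce a homomorphism
$$\bigoplus_iF_i(A)\to\Phi(A^*)$$
which is natural in $A$. By (b) it is bijective for $A=A_j$. Hence it is bijective for finite direct sums of the $A_j$ and for their summands.

(d) The case $m=0$ is trivial. Let $m=1$. By (1.1), $B^*$ is a summand of $B^{***}$, and hence of $(H^*)^n$. So (c) and (a) give $\Phi(B^{**})\cong\Phi(B)^k$. For $m\ge2$, the group $B^{*2(m-1)}$ is a summand of $B^{*2m}$ by (1.1), and we use induction. ∎

Part (a) is the step which excludes all preduals at once: on a dual group, the invariants $F_i$ do not depend on $i$.

For a finitely generated projective left $R$-module $P$, put $H_P=\operatorname{Hom}_R(P,H)$.

**Theorem 5.3:** *Let $m\ge0$, and let $P,P_0,\dots,P_{k-1}$ be finitely generated projective left $R$-modules.*

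(a) *For $j\in\{2m,2m+1\}$, the group $H_P$ is a $j$-th dual if and only if $P\cong Q^{k^m}$ for some module $Q$.*

(b) *For $j\in\{2m+1,2m+2\}$, the group $A=\bigoplus_iA_i\otimes_RP_i$ is a $j$-th dual if and only if there is a module $Q$ with $P_i\cong Q^{k^m}$ for all $i$.*

**Proof.** We have natural isomorphisms
$$(A_i\otimes_RP)^*\cong H_P,\qquad H^*\otimes_RP\cong H_P^*,\qquad P\cong F_i(A_i\otimes_RP),\qquad P\cong\Phi(H_P).$$
The first is the tensor–hom adjunction, and the second is induced by evaluation. The last two send $x\in P$ to the class of $\mu\mapsto\mu\otimes x$ and to the class of evaluation at $x$, respectively. All four maps are bijective for $P=R$, by (5.1)(i) and (5.2)(b), and therefore for every finitely generated projective $P$. Similarly, $F_i(A_l\otimes_RP)=0$ for $l\ne i$.

A module $Q$ as in (a) or (b) is finitely generated and projective. The first two isomorphisms give $H_Q^{**}\cong H_Q^k$, and hence
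$$(A_0\otimes_RQ)^{*(2m+1)}\cong H_{Q^{k^m}},\qquad (A_0\otimes_RQ)^{*(2m+2)}\cong\bigoplus_iA_i\otimes_RQ^{k^m}.$$
Since a $(j+1)$-th dual is a $j$-th dual, both conditions are sufficient.

Conversely, if $H_P\cong B^{*2m}$, then $P\cong\Phi(H_P)\cong\Phi(B)^{k^m}$ by (5.2)(d).

If $A\cong B^{*(2m+1)}$, then $P_i\cong F_i(A)\cong\Phi(B^{*2m})$ for all $i$, by (5.2)(a). This suffices for $m=0$. For $m\ge1$, (1.1) shows that $B^{*2m}$ is a summand of $A^*\cong\bigoplus_iH_{P_i}$. So (5.2)(d) gives $P_i\cong\Phi(B)^{k^m}$ for all $i$. ∎

We apply this to the groups of §3.

**Corollary 5.4:** *Let $j\ge1$.*

(a) *The group $\bigoplus_iA_i^{n_i}$ is a $j$-th dual if and only if all $n_i$ are equal and divisible by $k^{\lfloor(j-1)/2\rfloor}$.*

(b) *The group $G^n$ is a $j$-th dual if and only if $k^{\lfloor j/2\rfloor}$ divides $n$.*

(c) *$A_0$ is a summand of $A_0^{**}$, and for no $l\ge0$ is $A_0^{*l}$ an $(l+1)$-th dual.*

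(d) *There is a group $D$ with $D\cong D^{**}\cong A_0\oplus D$.*

**Proof.** Parts (a) and (b) are (5.3) with $R=\mathbb Z$. Part (c) follows from them, since $A_0^{*(2m+1)}\cong G^{k^m}$ and $A_0^{*(2m+2)}\cong(G^*)^{k^m}$.

For (d), let $D$ be the direct sum of countably many copies of $G^*$. Then $A_0\oplus D\cong D$. Also $D^*\cong(G^k)^\omega\cong G^\omega$, so $D^{**}\cong D$ by slenderness. ∎

The group $D$ is a $j$-th dual for every $j$. Thus even such a group can have a non-dual summand, with a complement which is again a $j$-th dual for every $j$.

## §6 Roots of dual groups

To find a non-dual group with a dual power, we need a ring $R$ with a non-free module which has a free power. The following theorem provides rigid systems over suitable orders.

**Theorem 6.1:** *Let $p,d\ge1$, and let $L_0,\dots,L_{s-1}$ be subgroups of $\mathbb Z^d$ containing $p\mathbb Z^d$, with $L_0=\mathbb Z^d$. Then there is a rigid $k$-system over the ring*
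$$R=\{a\in M_d(\mathbb Q):aL_t\subseteq L_t\text{ for all }t<s\}.$$

**Proof.** For $n<\omega$ let
$$W_n=\{z\in X:z(m)=0\text{ for all }m<n,\ z(n)\ne0\}.$$
These sets are clopen and pairwise disjoint. Let $U_t$ be the union of the $W_n$ with $n\equiv t\pmod s$. By (2.2)(b), every neighbourhood of $z_0$ meets each set $U_t\cap X_i$. Put
$$H=\{f\in C(X,\mathbb Z^d):f(U_t)\subseteq L_t\text{ for all }t<s\}.$$
This is both a $G$-module and a left $R$-module, and $pG^d\subseteq H\subseteq G^d$. We may therefore identify
$$(G^*)^d\subseteq H^*\subseteq p^{-1}(G^*)^d.$$
With $A_i$ as in §3, put $\tilde A_i=H^*\cap p^{-1}A_i^d$. These are right $R$-submodules of $H^*$.

*The decomposition.* Let $\mu\in H^*$, and let $K$ be the union of the supports of the entries of $p\mu$. By (2.5)(b) there is a clopen $U\subseteq X$ with $U\cap K=X_i\cap K$. The component of $\mu$ of colour $i$ is $\chi_U\mu$. It belongs to $H^*$ because $H$ is a $G$-module. Hence $H^*=\bigoplus_i\tilde A_i$.

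*Condition (i).* The map $H\to\tilde A_i^*$ is injective because $A_i^d\subseteq\tilde A_i$. Let $\varphi\in\tilde A_i^*$. By (3.3), some $f\in G^d$ represents $\varphi$ on $A_i^d$, and hence on $\tilde A_i$.

Regard the elements $\lambda\in L_t^*$ as linear forms on $\mathbb Q^d$. For $x\in U_t\cap X_i$, the functional $\lambda\varepsilon_x:h\mapsto\lambda(h(x))$ belongs to $\tilde A_i$. So $\lambda(f(x))\in\mathbb Z$ for all such $\lambda$, which means $f(x)\in L_t$. Since $X_i$ is dense and $U_t$ is open, $f(U_t)\subseteq L_t$. Thus $f\in H$.

*The homomorphism $\tau$.* If $T\in\operatorname{End}H$, then $f\mapsto T(pf)$ is an endomorphism of $G^d$, which we denote by $pT$. So $\operatorname{End}H$ is a subring of $M_d(\mathbb Q\otimes\operatorname{End}G)$. Applying $\tau_G$ to all entries gives a ring homomorphism
$$\tau:\operatorname{End}H\to M_d(\mathbb Q)$$
which satisfies (ii). If $T^*\tilde A_i\subseteq\tilde A_j$, then the adjoint of each entry of $pT$ maps $A_i$ into $A_j$. For $i\ne j$ these entries lie in $N_j$ by (4.2), so (iii) holds.

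It remains to show that $a=\tau(T)$ belongs to $R$. By (i) we can write $T=\sum_jT_j$ with $T_j^*\tilde A_0\subseteq\tilde A_j$. By (iii) we may therefore assume that $T^*\tilde A_0\subseteq\tilde A_0$. Then (4.2) gives $pT=g+T'$ with $g\in M_d(G)$ and $T'\in M_d(N_0)$, and $a=p^{-1}g(z_0)$.

Fix $t$. Choose $w\in U_t\cap X_1$ with $g(w)=g(z_0)$, say $w\in W_n$. For $\lambda\in L_t^*$ we have $\lambda\varepsilon_w\in H^*$. The component of $T^*(\lambda\varepsilon_w)$ of colour $1$ is $(\lambda\circ a)\varepsilon_w$, so this functional also lies in $H^*$. For $y\in L_t$, evaluate it at $\chi_{W_n}y\in H$ to obtain $\lambda(ay)\in\mathbb Z$. As $\lambda$ was arbitrary, $aL_t\subseteq L_t$. ∎

Now fix $r\ge2$ and a prime $p\equiv1\pmod{2r}$. Take $d=r$, and let the $L_t$ be all subgroups between $p\mathbb Z^r$ and $\mathbb Z^r$. A matrix which preserves every subspace of $\mathbb F_p^r$ is scalar, so
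$$R=\mathbb Z+pM_r(\mathbb Z).$$
A bar denotes reduction modulo $p$. Choose a generator $u$ of $\mathbb F_p^\times$ and a matrix $\alpha\in GL_r(\mathbb F_p)$ with $\det\alpha=u$. Define the left $R$-module
$$P=\{x\in M_r(\mathbb Z):\bar x\in\mathbb F_p\alpha\}.$$
The next lemma is a standard class group calculation.

**Lemma 6.2:** *For $n\ge1$ we have $P^n\cong R^n$ if and only if $r$ divides $n$. In particular $P$ is finitely generated and projective.*

**Proof.** Regard $R^n$ and $P^n$ as submodules of the group $M$ of integer $r\times nr$ matrices. Both contain $pM$, and both generate $M$ as a left $M_r(\mathbb Z)$-module.

An $R$-linear map $R^n\to P^n$ is right multiplication by an integer matrix $J$ all of whose $r\times r$ blocks lie in $P$. Thus $\bar J=\beta\otimes\alpha$ for some $\beta\in M_n(\mathbb F_p)$. If the map is onto, then $MJ=M$, so $\det J=\pm1$. Consequently
$$(\det\beta)^ru^n=\pm1.$$
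Since $2r$ divides $p-1$, the element $-1$ is an $r$-th power. Hence $u^n$ is an $r$-th power, and $r$ divides $n$.

Conversely, suppose $r$ divides $n$. Choose $\beta$ with $\det\beta=u^{-n/r}$. Then $\beta\otimes\alpha$ has determinant $1$. It is a product of elementary matrices, so it lifts to some $J\in SL_{nr}(\mathbb Z)$. Right multiplication by $J$ is an automorphism of $M$ which maps $R^n/pM$ onto $P^n/pM$. It therefore maps $R^n$ isomorphically onto $P^n$. ∎

**Theorem 6.3:** *Let $r\ge2$ and $j\ge1$. There is a group $A$ such that, for all $n\ge1$, the group $A^n$ is a $j$-th dual if and only if $r$ divides $n$.*

**Proof.** For $j=1$, take the rigid $2$-system over $R=\mathbb Z+pM_r(\mathbb Z)$ given by (6.1), and put
$$A=\tilde A_0\oplus(\tilde A_1\otimes_RP).$$
By (5.3)(b) with $m=0$, the group $A^n$ is dual if and only if $R^n\cong P^n$. By (6.2) this holds if and only if $r$ divides $n$.

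For $j\ge2$, take the group $G$ of §3 with $k=r$. Put $m=\lfloor j/2\rfloor$ and $A=G^{r^{m-1}}$, and apply (5.4)(b). ∎
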